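\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\kbar}{\overline{\mathcal{K}}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\dn}{\mathord{\downarrow}}
\DeclareMathOperator{\epi}{epi}
\title{Max-plus convex sets and functions in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Cohen, Gaubert, Quadrat and Singer proved that a lower semi-continuous
max-plus convex function of finitely many variables is a supremum of
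residuated differences of affine functions. We characterize the suprema of
differences of continuous affine functions on an arbitrary topological
max-plus semimodule. It follows that their theorem holds whenever the
topology is defined by pseudometrics with convex balls and nonexpansive
translations. Local convexity is necessary and sufficient for locally
compact semimodules, but it is not sufficient in general, even for complete
separable metric ones. For the order topology of $\rmax^I$, the theorem
holds if, and only if, $I$ is countable. We also correct it, and extend it
to infinite dimension, over semifields that are not totally ordered.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with convex functions on semimodules of arbitrary dimension
over an idempotent semifield. The basic example of such a semifield is
$\rmax=(\RR\cup\{-\infty\},\max,+)$. We identify it, by exponentiation, with
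$\RR_+=[0,\infty)$ equipped with $a\oplus b=\max(a,b)$ and the usual product.
A subset $C$ of a semimodule $X$ is \emph{convex} if
\[
(x,y\in C,\ \alpha\oplus\beta=1)\implies \alpha x\oplus\beta y\in C ,
\]
and $f:X\to[0,\infty]$ is \emph{convex} if it has a convex epigraph. An
\emph{affine function} is the maximum of a max-plus linear form and a
constant. The \emph{difference} $u\ominus u'$ of two affine functions is
equal to $u$ where $u>u'$, and to $0$ elsewhere.

Cohen, Gaubert, Quadrat and Singer \cite[Th.~4.8]{CGQS} showed that the lower
semi-continuous convex functions on $\rmax^n$ are the suprema of differences
of affine functions. This is the max-plus counterpart of the Fenchel--Moreau
theorem. The classical theorem, however, is valid in every locally convex
space, and the semimodules arising in idempotent analysis and in dynamic
programming are usually function spaces \cite{KM,LMS}. We shall say that a
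topological semimodule has the \emph{representation property} if every lower
semi-continuous convex function on it is a supremum of differences of
\emph{continuous} affine functions. We ask which semimodules have this
property.

The topology of a locally convex vector space is defined by translation
invariant pseudometrics with convex balls. We show that the same hypothesis
is sufficient in the max-plus case, the translations $x\mapsto x\oplus z$
being now required to be nonexpansive. Such pseudometrics define what we call
a \emph{convex uniform structure}. Our main result, Theorem~\ref{th-main},
applies to every topological semimodule over $\rmax$. It states that a
function is a supremum of differences of continuous affine functions if, and
only if, it is convex and lower semi-continuous for some continuous convex
uniform structure. No completeness, compactness, order unit or representation
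by functions is assumed.

One would like to assume only that every point has a base of convex
neighbourhoods. For locally compact Hausdorff semimodules, this condition is
indeed equivalent to the representation property (Corollary~\ref{cor-lc}). In
general it is too weak: Example~\ref{ex-polish} is a locally convex, complete
and separable metric semimodule with a closed convex set and an outside point
that no half-space separates. Convexity of the balls cannot be dropped
either, since the positive cone of a normed lattice has the representation
property if, and only if, the norm is equivalent to an M-norm
(Corollary~\ref{cor-riesz}). For the order topology, which is the one used
in~\cite{CGQS}, we prove that $\rmax^I$ has the representation property if,
and only if, $I$ is countable (Theorem~\ref{th-order}).

The theorem of~\cite{CGQS} is stated for all conditionally complete
idempotent semifields. In this generality it needs a correction, because
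differences of affine functions may fail to be convex when the order is not
total (Example~\ref{ex-nontotal}). Theorem~\ref{th-weak} gives the corrected
statement, in any dimension, for weak topologies. Over semifields other than
$\rmax$, we do not have an analogue of Theorem~\ref{th-main}.

These results rest on two separation theorems. The first one,
Theorem~\ref{th-sepI}, concerns semimodules of functions over any
conditionally complete semifield. It removes the archimedean assumption of
\cite[Prop.~3.3]{CGQS}. The second one, Theorem~\ref{th-sepU}, produces
continuous separating forms. Separation in finite dimension goes back to
Zimmermann~\cite{Zim}; see also \cite{CGQS,BH,GK}. Samborski\u\i\ and
Shpiz~\cite{SS} treated bounded functions, for a point with invertible
coordinates. The theorems of Litvinov, Maslov and Shpiz~\cite{LMS} and of
Cohen, Gaubert and Quadrat~\cite{CGQ} hold in any dimension, but they rely on
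order completeness, and the forms that they provide need not be finite or
topologically continuous.

Several ingredients come from earlier work. The proof of
Theorem~\ref{th-sepI} uses the projection formulas of~\cite{CGQ} and the
perturbation argument of~\cite{CGQS}, and we pass from sets to functions
through the epigraph as in~\cite{CGQS}. Urysohn type constructions were used
for semilattices by Lawson~\cite{Law} and for abstract uniform convexities by
van de Vel~\cite{vdV}. Convex entourages are the basis of the theory of
locally convex cones of Keimel and Roth~\cite{KR}. For other aspects of
idempotent convexity in infinite dimension, see Poncet~\cite{Pon1,Pon2} and
Horvath~\cite{Hor}.

\section{Preliminaries}

\subsection{Semifields, semimodules and half-spaces}
Throughout, $\sK$ is a conditionally complete idempotent semifield with more
than two elements. Its zero and unit are written $0$ and $1$, and its order is
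given by $a\le b\Leftrightarrow a\oplus b=b$. The set $G=\sK\setminus\{0\}$ is
a conditionally complete lattice ordered group. Such a group is commutative,
and its group and lattice operations preserve order convergence
\cite[Ch.~XIII]{Bir}. If it is totally ordered, it is isomorphic to $\RR$ or
to $\mathbb{Z}$, and we then identify $\sK$ with $\RR_+$ or with
$\{0\}\cup 2^{\mathbb Z}$. Since $G$ has no least element,
\begin{equation}\label{e-star}
(a\le b\oplus w\ \text{ for all } w\in G)\implies a\le b
\qquad(a,b\in\sK).
\end{equation}
(If $b\ne0$, take $w=b$.) We put $\kbar=\sK\cup\{\top\}$, where $\top$ is a
greatest element and $a\top=\top$ for $a\in G$. For $w,x\in\sK^I$, we put
$\langle w,x\rangle=\bigoplus_{i\in I}w_ix_i\in\kbar$.

Let $X$ be a $\sK$-semimodule, with its natural order. A \emph{linear form}
is a map $p:X\to\sK$ such that
$p(\alpha x\oplus\beta y)=\alpha p(x)\oplus\beta p(y)$ for all
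$\alpha,\beta\in\sK$. An \emph{affine function} is a map $p\oplus a$, with $p$
linear and $a\in\sK$. A \emph{half-space} is a set $\{u\le u'\}$, with $u,u'$
affine. Half-spaces are convex, and they are hyperplanes in the sense
of~\cite{CGQS}, since $u\le u'$ means $u\oplus u'=u'$. When $\sK$ is totally
ordered, the difference defined in the introduction satisfies
\begin{equation}\label{e-res}
a\ominus b\le\lambda\iff a\le b\oplus\lambda .
\end{equation}

A \emph{subsemilattice} is a subset stable under $\oplus$. Convex sets are
subsemilattices. We write $\dn A=\{x\mid x\le a\text{ for some }a\in A\}$. If
$A$ is a subsemilattice, so is $\dn A$. When $\sK$ is totally ordered,
$\alpha\oplus\beta=1$ forces $\alpha=1$ or $\beta=1$, so that every upper set
is convex.

\subsection{The order topology and a refinement}
A net $(x_\ell)$ of $\sK^I$, bounded from above, \emph{order converges} to $x$
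if
\[
\inf_\ell\sup_{m\ge\ell}x_m=\sup_\ell\inf_{m\ge\ell}x_m=x .
\]
The closed sets of the \emph{order topology} are the sets that contain the
order limits of their nets. This topology is not compatible with addition
for all $\sK$.

\begin{example}\label{ex-nontotal}
Let $G=(0,\infty)^2$, with the componentwise product and order, and let
$a=(2,1)$, $b=(1,2)$. The sequence $ab^{-k}=(2,2^{-k})$ is decreasing, and its
infimum in $\sK$ is $0$. Yet $ab^{-k}\oplus1=a$ for all $k\ge0$. Hence the
half-space $\{x\mid a\le x\oplus1\}$ is not order closed, and it has no least
element, so that \eqref{e-res} does not define $a\ominus1$. If we define
$x\ominus1$ as $\inf\{\lambda\mid x\le1\oplus\lambda\}$, we get
\[
a\ominus1=b\ominus1=0,\qquad (a\oplus b)\ominus1=(2,2),
\]
and $x\mapsto x\ominus1$ is not convex. Thus Lemma~2.10, Proposition~3.7 and
Theorem~4.8 of~\cite{CGQS} do not hold as stated for this semifield.
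\end{example}

We say that $(x_\ell)$ \emph{converges stably} to $x$ if $x_\ell\oplus w$
order converges to $x\oplus w$ for every $w\in\sK^I$. The sets that contain
the stable limits of their nets are the closed sets of the \emph{stable
topology}. Order closed sets are stably closed. If $\sK$ is totally ordered,
the two convergences coincide, and both topologies are the usual one on
$\sK^n\subset\RR^n$.

\begin{lemma}\label{l-stable}
For the stable topologies, linear maps $\sK^m\to\sK^n$ are continuous, and the
half-spaces of $\sK^n$ are closed.
\end{lemma}
\begin{proof}
Inequalities pass to order limits, so it suffices to show that affine
functions preserve stable convergence. Multiplication by an element of $G$
does, being an order automorphism of $\sK$. Let $a_\ell\to a$ and
$b_\ell\to b$ stably in $\sK$. For $w\in G$, the net
$(a_\ell\oplus w)\oplus(b_\ell\oplus w)$ order converges in $G$ to
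$a\oplus b\oplus w$. By \eqref{e-star}, this gives
$\limsup(a_\ell\oplus b_\ell)\le a\oplus b$. Since
$\liminf(a_\ell\oplus b_\ell)$ dominates both $a$ and $b$, the case $w=0$
follows too.
\end{proof}

\subsection{Weak topologies}
Let $L$ be a semimodule of linear forms on $X$. We call \emph{$L$-affine} the
functions $p\oplus a$ with $p\in L$, and \emph{$L$-half-spaces} the half-spaces
that they define. The \emph{weak topology} $\sigma(X,L)$ is generated by the
sets $\pi^{-1}(O)$, where $\pi=(p_1,\dots,p_m)\in L^m$ and $O\subset\sK^m$ is
stably open. By Lemma~\ref{l-stable}, these sets form a base, and the weak
topology of $\sK^n$ defined by all linear forms is the stable topology. If
$\sK$ is totally ordered, $\sigma(X,L)$ is simply the coarsest topology making
the elements of $L$ continuous.

\subsection{Convex uniform structures}
Here $\sK=\RR_+$. A \emph{topological semimodule} is a semimodule $X$ with a
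topology for which addition and scalar multiplication are jointly continuous.
It is \emph{locally convex} if every point has a base of convex
neighbourhoods. We denote by $X'$ the semimodule of continuous linear forms.
For $E\subset X\times X$ and $A\subset X$, we write
$E[A]=\{y\mid (x,y)\in E\text{ for some }x\in A\}$, and $E[x]=E[\{x\}]$.

\begin{definition}
A uniform structure $\sU$ on $X$ is \emph{convex} if for every entourage $E$
there is an entourage $F$ such that
\begin{enumerate}
\item[(U1)] $(x,y)\in F$ implies $(x\oplus z,y\oplus z)\in E$, for all
$z\in X$;
\item[(U2)] $y_1,\dots,y_k\in F[x]$ implies
$y_1\oplus\dots\oplus y_k\in E[x]$, for all $x\in X$ and $k\ge1$.
\end{enumerate}
It is \emph{continuous} if the topology that it induces is coarser than the
topology of $X$.
\end{definition}

\begin{example}\label{ex-unif}
A family of pseudometrics defines a convex uniform structure as soon as each
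of them satisfies $d(x\oplus z,y\oplus z)\le d(x,y)$ and has balls that are
convex, or merely subsemilattices. This covers $\RR_+^I$ with the product
topology, bounded nonnegative functions with uniform convergence, and
continuous nonnegative functions with uniform convergence on compact sets. It
also covers bounded nonnegative upper semi-continuous functions on a metric
space, with the Hausdorff distance between hypographs; here the evaluations
at points are in general discontinuous. Convex uniform structures pass to
products and to arbitrary subsemimodules.
\end{example}

\begin{lemma}\label{l-base}
A convex uniform structure has a base of symmetric entourages that are
subsemilattices of $X\times X$.
\end{lemma}
\begin{proof}
Given an entourage $E$, choose a symmetric entourage $E'$ with
$E'\circ E'\subset E$. Choose $F$ satisfying (U2) for $E'$, and then a
symmetric $F'$ satisfying (U1) for $F$. Take finitely many pairs
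$(x_i,y_i)\in F'$, and put $x=\bigoplus_i x_i$, $y=\bigoplus_i y_i$. Adding $x$
to both entries of $(x_i,y_i)$ gives $x\oplus y_i\in F[x]$, whence
$x\oplus y\in E'[x]$. Similarly $x\oplus y\in E'[y]$, and so $(x,y)\in E$. The
finite sums of elements of $F'$ therefore form a symmetric entourage which is
a subsemilattice contained in $E$.
\end{proof}

\section{Separation theorems}

\subsection{Separation in $\sK^I$ and in weak topologies}

\begin{theorem}\label{th-sepI}
Let $I$ be any set, let $C\subset\sK^I$ be convex, and let $y\in\sK^I$ lie
outside the stable closure of $C$. Then there are $w',w''\in\sK^I$ and
$d',d''\in\sK$ such that the inequality
\[
\langle w',x\rangle\oplus d'\le\langle w'',x\rangle\oplus d''
\]
holds for all $x\in C$ and fails for $x=y$.
\end{theorem}
\begin{proof}
We assume that $y$ satisfies every inequality of this form that holds on $C$,
and we show that $y$ belongs to the stable closure of $C$. Fix $z^0\in G^I$
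with $z^0\ge y$, and let $Z=\{z\in G^I\mid y\le z\le z^0\}$. This set is
filtered. For $z\in Z$, put
\[
q_z(x)=1\oplus\bigoplus_{i\in I}z_i^{-1}x_i,\qquad
C_z=\{x\in C\mid q_z(x)\ne\top\}.
\]
We have $q_z(y)=1$. The set $C_z$ is nonempty, since otherwise $t\le q_z$
would hold on $C$ for any $t>1$ in $G$. Define
\[
\nu=\bigoplus_{x\in C_z}q_z(x)^{-1}\le1,\qquad
Q_z=\bigoplus_{x\in C_z}q_z(x)^{-1}x\le z .
\]
For all $i\in I$ and $t\in G$, the inequalities
\[
1\le\nu\, q_z(x),\qquad x_i\le\big((Q_z)_i\oplus t\big)\,q_z(x)
\]
hold on $C$. They hold therefore at $y$, and by \eqref{e-star} we get $\nu=1$
and $y\le Q_z$.

Let $F$ range over the finite subsets of $C_z$ that contain a fixed element.
Put $\nu_F=\bigoplus_{x\in F}q_z(x)^{-1}$ and
$v_F=\bigoplus_{x\in F}q_z(x)^{-1}x$. By convexity, $\nu_F^{-1}v_F\in C$. For
$w\in\sK^I$,
\[
v_F\oplus w\le\nu_F^{-1}v_F\oplus w\le\nu_F^{-1}(Q_z\oplus w).
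\]
The left hand side increases to $Q_z\oplus w$. The right hand side decreases
to it, because $\nu_F$ increases to $1$. Hence $Q_z$ lies in the stable
closure of $C$.

Finally, $y\oplus w\le Q_z\oplus w\le z\oplus w$. For every $i\in I$ and
$t\in G$, there is $z\in Z$ with $z_i\le y_i\oplus t$, so that
$\inf_{z\in Z}(z\oplus w)=y\oplus w$ by \eqref{e-star}. Thus $Q_z$ converges
stably to $y$ as $z$ decreases in $Z$.
\end{proof}

\begin{remark}
The theorem applies in particular to order closed convex sets. It shows that
the separation theorem \cite[Th.~3.14]{CGQS} is not affected by
Example~\ref{ex-nontotal}, and that Assumption~(A) of
\cite[Prop.~3.3]{CGQS} is unnecessary. For infinite $I$, the separating set
need not be closed. Theorem~\ref{th-order} will show that continuous
separating forms may fail to exist.
\end{remark}

\begin{corollary}\label{cor-weak}
A subset $C$ of a $\sK$-semimodule $X$ is an intersection of $L$-half-spaces
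if, and only if, it is convex and closed for $\sigma(X,L)$.
\end{corollary}
\begin{proof}
An $L$-half-space is convex, and it is weakly closed by
Lemma~\ref{l-stable}. Conversely, let $C$ be convex and weakly closed, and let
$y\notin C$. There is $\pi\in L^m$ such that $\pi(y)$ lies outside the stable
closure of the convex set $\pi(C)\subset\sK^m$. We compose with $\pi$ the
inequality given by Theorem~\ref{th-sepI}.
\end{proof}

\subsection{Separation by continuous half-spaces}
In this subsection, $X$ is a topological semimodule over $\RR_+$, and $\sU$ is
a continuous convex uniform structure on $X$. The main task is to construct
continuous linear forms. We first construct a continuous function preserving
$\oplus$, and then make it homogeneous.

\begin{lemma}\label{l-ury}
Let $D\subset X$ be a nonempty subsemilattice and let $E\in\sU$. There is
$p\in X'$ such that $p<1$ on $D$ and $p>1$ outside $\dn E[D]$.
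\end{lemma}
\begin{proof}
By Lemma~\ref{l-base}, there are symmetric entourages $E_n$, $n\ge0$, which
are subsemilattices, with $E_0\subset E$ and
$E_{n+1}\circ E_{n+1}\subset E_n$. If $x\le a$ and $(x,x')\in E_n$, then
$(a,a\oplus x')=(a,a)\oplus(x,x')\in E_n$. Hence
\begin{equation}\label{e-comm}
E_n[\dn A]\subset\dn E_n[A]\qquad(A\subset X).
\end{equation}
Put $N_n(A)=\dn E_n[A]$. This is a lower set containing $A$, and it is a
subsemilattice if $A$ is one. By \eqref{e-comm},
$N_{n+1}(N_{n+1}(A))\subset N_n(A)$.

For dyadic $r\in[0,1]$, define lower subsemilattices $A_r$ by
\[
A_0=\dn D,\qquad A_1=N_0(A_0),\qquad
A_{(2k+1)2^{-n-1}}=N_{n+1}(A_{k2^{-n}}).
\]
We claim that
\begin{equation}\label{e-dyadic}
N_n(A_{k2^{-n}})\subset A_{(k+1)2^{-n}}\qquad(0\le k<2^n).
\end{equation}
This is clear for $n=0$. At rank $n+1$, it holds by definition for an even
numerator. For the numerator $2k+1$, it follows from
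$N_{n+1}(N_{n+1}(A_{k2^{-n}}))\subset N_n(A_{k2^{-n}})$ and from the induction
hypothesis. In particular, $A_r$ increases with $r$.

Let $h(x)=\inf(\{r\mid x\in A_r\}\cup\{1\})$. Since the $A_r$ are nested lower
subsemilattices, $h(x\oplus x')=\max(h(x),h(x'))$. By \eqref{e-dyadic},
$|h(x)-h(x')|\le2^{1-n}$ whenever $(x,x')\in E_n$, so $h$ is continuous.
Moreover $h=0$ on $\dn D$, which contains $0$, and $h=1$ outside
$\dn E[D]$, which contains $A_1$ by \eqref{e-comm}.

Take a continuous nondecreasing map $\varphi:[0,1]\to[0,1]$, equal to $0$ on
$[0,1/3]$ and to $1$ on $[2/3,1]$. Put $g=\varphi\circ h$ and
\begin{equation}\label{e-homog}
p(x)=\sup_{t>0}\frac{g(tx)}{t}.
\end{equation}
Then $p(0)=0$, $p(\lambda x)=\lambda p(x)$ for $\lambda>0$, and
$p(x\oplus x')=p(x)\oplus p(x')$. To see that $p$ is finite and continuous,
fix $x_0\in X$. Since $h(0)=0$, there is $s>0$ with $h(sx_0)<1/3$. Hence there
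is a neighbourhood $W$ of $x_0$ such that $g(tx)=0$ for $x\in W$ and $t\le s$.
For $T>s$, the function $x\mapsto\max_{s\le t\le T}g(tx)/t$ is continuous, by
compactness of $[s,T]$. On $W$, it differs from $p$ by at most $1/T$. Thus
$p\in X'$.

If $x\in D$, then $h(t_0x)<1/3$ for some $t_0>1$, so that $p(x)\le1/t_0<1$. If
$x\notin\dn E[D]$, then $h(t_0x)>2/3$ for some $0<t_0<1$, so that
$p(x)\ge1/t_0>1$.
\end{proof}

\begin{theorem}\label{th-sepU}
Let $C\subset X$ be convex, and let $y$ lie outside the $\sU$-closure of $C$.
Then there are $p,q\in X'$ such that one of the half-spaces
\[
\{x\mid 1\le q(x)\},\qquad\{x\mid p(x)\le q(x)\oplus1\}
\]
contains $C$ and not $y$.
\end{theorem}
\begin{proof}
Choose a symmetric entourage $F$, which is a subsemilattice, such that
$(F\circ F\circ F)[y]$ does not meet $C$. Lemma~\ref{l-ury}, applied to
$\{y\}$, gives $q\in X'$ with $q(y)<1$ and $\{q\le1\}\subset\dn F[y]$. Put
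$D=\{x\in C\mid q(x)\le1\}$. If $D$ is empty, the first half-space is
suitable. Otherwise, $D$ is a nonempty subsemilattice.

We claim that $y\notin\dn F[D]$. If not, there are $c\in D$ and $c'\ge y$ with
$(c,c')\in F$. Since $q(c)\le1$, there is also $y'\ge c$ with $(y,y')\in F$.
Then
\[
(y',c')=(c,c')\oplus(y',y)\in F ,
\]
and the chain $y,y',c',c$ contradicts the choice of $F$.

A second application of Lemma~\ref{l-ury} gives $p\in X'$ with $p<1$ on $D$
and $p(y)>1=q(y)\oplus1$. Fix $c_0\in D$. For $x\in C$, let
$\beta=(q(x)\oplus1)^{-1}\le1$. The convex combination $c_0\oplus\beta x$
belongs to $D$. Hence $\beta p(x)\le1$, that is, $p(x)\le q(x)\oplus1$.
\end{proof}

\section{Convex functions}

\subsection{Representation theorems}
Let $X$ be a $\sK$-semimodule and let $L$ be a semimodule of linear forms on
$X$. The epigraph of $f:X\to\kbar$ is
$\epi f=\{(x,\lambda)\in X\times\sK\mid f(x)\le\lambda\}$. We say that $f$ is
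\emph{weakly lower semi-continuous} if $\epi f$ is closed for the weak
topology defined by the forms $(x,\lambda)\mapsto p(x)\oplus\beta\lambda$,
where $p\in L$ and $\beta\in\sK$. When $\sK$ is totally ordered, this is the
usual notion: the level sets $\{f\le\lambda\}$ are closed for $\sigma(X,L)$.

\begin{theorem}\label{th-weak}
A function $f:X\to\kbar$ is convex and weakly lower semi-continuous if, and
only if, there is a family $(u_j,u'_j)_{j\in J}$ of pairs of $L$-affine
functions such that, for all $x\in X$ and $\lambda\in\sK$,
\begin{equation}\label{e-rep}
f(x)\le\lambda\iff u_j(x)\le u'_j(x)\oplus\lambda\quad\text{for all }j\in J.
\end{equation}
If $\sK$ is totally ordered, \eqref{e-rep} means that
$f=\sup_{j\in J}(u_j\ominus u'_j)$.
\end{theorem}
\begin{proof}
The last assertion follows from \eqref{e-res}, and the ``if'' part from
Corollary~\ref{cor-weak}. Conversely, let $f$ be convex and weakly lower
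semi-continuous. If $\epi f$ is empty, we take the constant pairs $(a,0)$,
$a\in\sK$. Otherwise, let $(y,\nu)\notin\epi f$. By Corollary~\ref{cor-weak},
there is an inequality
\begin{equation}\label{e-epi}
u(x)\oplus\alpha\lambda\le u'(x)\oplus\beta\lambda ,
\end{equation}
with $u,u'$ $L$-affine, which holds on $\epi f$ and fails at $(y,\nu)$. Fix
$x_0$ with $f(x_0)\ne\top$. For $\lambda\in G$ with $\lambda\ge f(x_0)$, we
have $\alpha\le\lambda^{-1}u'(x_0)\oplus\beta$. Taking $\lambda$ large, we get
$\alpha\le\beta\oplus w$ for every $w\in G$, and so $\alpha\le\beta$.

The failure of \eqref{e-epi} at $(y,\nu)$ now gives
$u(y)\not\le u'(y)\oplus\beta\nu$. By \eqref{e-star}, there is $w\in G$ with
$u(y)\not\le u'(y)\oplus\beta\nu\oplus w$. Choose $\gamma\in G$ with
$\gamma\nu\le w$, and put $\delta=\beta\oplus\gamma\in G$. The inequality
$\delta^{-1}u(x)\le\delta^{-1}u'(x)\oplus\lambda$ holds on $\epi f$ and fails
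at $(y,\nu)$. Letting $(y,\nu)$ vary, we obtain the required family.
\end{proof}

For $X=\sK^n$ and $L$ the set of all linear forms, this is the corrected form
of \cite[Th.~4.8]{CGQS}. The order topology is replaced by the stable one, and
$\ominus$ by the right hand side of \eqref{e-res}. Neither change has any
effect when $\sK$ is totally ordered. We now come to the main result.

\begin{theorem}\label{th-main}
Let $X$ be a topological semimodule over $\RR_+$, and let
$f:X\to[0,\infty]$. The following assertions are equivalent:
\begin{enumerate}
\item $f$ is a supremum of differences of continuous affine functions;
\item $f$ is convex, and lower semi-continuous for some continuous convex
uniform structure on $X$.
\end{enumerate}
In particular, if the topology of $X$ is induced by a convex uniform
structure, then the lower semi-continuous convex functions on $X$ are exactly
the suprema of differences of continuous affine functions.
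\end{theorem}
\begin{proof}
$1\Rightarrow2$. By Theorem~\ref{th-weak}, $f$ is convex and lower
semi-continuous for $\sigma(X,X')$. This topology is defined by the
pseudometrics $|p(x)-p(y)|$, $p\in X'$. They are continuous and satisfy the
conditions of Example~\ref{ex-unif}.

$2\Rightarrow1$. The level sets of $f$ are convex, and closed for the given
uniform structure. By Theorem~\ref{th-sepU}, they are closed for
$\sigma(X,X')$. We conclude by Theorem~\ref{th-weak}, with $L=X'$.
\end{proof}

\begin{remark}\label{rk-sets}
The representation property is equivalent to the fact that every closed
convex set is an intersection of $X'$-half-spaces. Indeed, this fact suffices
for the proof of $2\Rightarrow1$. Conversely, if $C$ is closed and convex, the
function equal to $0$ on $C$ and to $\infty$ elsewhere is convex and lower
semi-continuous. If it is equal to $\sup_j(u_j\ominus u'_j)$, then
$C=\bigcap_j\{u_j\le u'_j\}$.
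\end{remark}

\subsection{The role of local convexity}
We first describe two classes of semimodules in which the hypothesis of
Theorem~\ref{th-main} is necessary for the representation property. The first
result parallels Lawson's theorem~\cite{Law} on compact semilattices.

\begin{corollary}\label{cor-lc}
A locally compact Hausdorff topological semimodule over $\RR_+$ has the
representation property if, and only if, it is locally convex. Its topology is
then induced by a convex uniform structure.
\end{corollary}
\begin{proof}
Assume that $X$ has the representation property. Singletons are closed and
convex, so $\sigma(X,X')$ is Hausdorff by Remark~\ref{rk-sets}. Let $N$ be a
compact neighbourhood of a point $y$. Its boundary $\partial N$ is compact,
hence weakly closed, so it is disjoint from some convex weak neighbourhood $V$
of $y$. Convex sets are path connected, and therefore $V\subset N$. Thus $X$
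is locally convex.

Conversely, let $X$ be locally convex. The order of $X$ is closed, because
$x\le y$ means $x\oplus y=y$. We show that $\dn M$ is compact for every compact
set $M$. It is closed, so it suffices to prove that
$\varepsilon\,\dn M\subset N$ for some $\varepsilon>0$, where $N$ is a compact
neighbourhood of $0$. If this is false, then for each $\varepsilon>0$ some
path $\{tx\mid0\le t\le1\}\subset\varepsilon\,\dn M$ meets $\partial N$. This
gives $x_\varepsilon\in\partial N$ and $m_\varepsilon\in M$ with
$x_\varepsilon\le\varepsilon m_\varepsilon$. Letting $\varepsilon\to0$ along a
subnet on which $x_\varepsilon$ and $m_\varepsilon$ converge, we get
$0\in\partial N$, which is absurd.

Let $X^*=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ as
greatest element. The upper sets $X^*\setminus\dn M$ form a base of
neighbourhoods of $\infty$. Hence $\oplus$ is continuous on $X^*$, and every
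point of $X^*$ has a base of neighbourhoods that are subsemilattices. The
unique uniform structure of the compact space $X^*$ satisfies (U1), since
$\oplus$ is uniformly continuous. Given an entourage $E$, the space $X^*$ is
covered by the interiors of subsemilattices $S$ with $S\times S\subset E$. By
Lebesgue's covering lemma, there is an entourage $F$ such that each $F[x]$
lies in one of them, and (U2) follows. We restrict this uniform structure to
$X$ and apply Theorem~\ref{th-main}.
\end{proof}

The positive cone $V_+$ of a vector lattice $V$ is a semimodule over $\RR_+$,
for $\oplus=\vee$ and the usual scalar multiplication. It is a topological
semimodule if $V$ carries a locally solid vector topology. An
\emph{M-seminorm} is a lattice seminorm such that
$\|x\vee y\|=\max(\|x\|,\|y\|)$ for $x,y\in V_+$.

\begin{corollary}\label{cor-riesz}
Let $V$ be a locally solid vector lattice. Then $V_+$ has the representation
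property if, and only if, the topology of $V$ is defined by M-seminorms.
\end{corollary}
\begin{proof}
We have $|x\vee x'-y\vee y'|\le|x-y|\vee|x'-y'|$. Hence the pseudometric of an
M-seminorm satisfies the conditions of Example~\ref{ex-unif}, and the ``if''
part follows from Theorem~\ref{th-main}.

Conversely, let $W$ be a solid neighbourhood of $0$ in $V$, and let
$O\subset W$ be an open neighbourhood of $0$ in $V_+$. The set
$\dn O=\bigcup_{z\in V_+}\{x\in V_+\mid x\vee z\in O\}$ is open in $V_+$ and
contained in $W$. Its complement $C$ in $V_+$ is a closed upper set, so it is
convex. By Remark~\ref{rk-sets}, an inequality $p\oplus a\le q\oplus b$, with
$p,q$ continuous, holds on $C$ and fails at $0$. Thus $a>b$, and $q\ge a$ on
$C$. For $x,y\in V_+$ and $0<t<1$, we have
$x+y\le t^{-1}x\vee(1-t)^{-1}y$. Applying $q$ and minimizing over $t$, we get
$q(x+y)\le q(x)+q(y)$. Therefore $x\mapsto q(|x|)/a$ is a continuous
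M-seminorm, and its open unit ball is contained in $W$.
\end{proof}

For instance, the positive cone of an infinite dimensional space $L^r$,
$1\le r<\infty$, does not have the representation property, since $n$ disjoint
positive unit vectors have a supremum of norm $n^{1/r}$. Its metric satisfies
(U1), so (U2) cannot be omitted from Theorem~\ref{th-main}. The next example
shows that (U1) cannot be omitted either, and that local convexity does not
imply the representation property.

\begin{example}\label{ex-polish}
For a real sequence $x=(x_n)_{n\ge0}$, put $\xi_n(x)=n(x_n-x_0)$. The sequences
such that $\xi_n(x)\to0$ form a Banach space, isometric to $c_0$, for the norm
\[
\|x\|=\max\Big(|x_0|,\ \sup_{n\ge1}|\xi_n(x)|\Big).
\]
Let $X$ be the closed cone of its nonnegative elements. It is a complete
separable metric space. For all real sequences,
\begin{equation}\label{e-xi}
|\xi_n(x\vee x')|\le\max(|\xi_n(x)|,|\xi_n(x')|).
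\end{equation}
Hence $X$ is a semimodule for $\oplus=\vee$. Its balls are subsemilattices,
because $(x\vee x')-c=(x-c)\vee(x'-c)$. Thus (U2) holds.

A sequence $(x^k)$ of $X$ converges in norm if, and only if, it converges
coordinatewise and $\sup_k|\xi_n(x^k)|\to0$ as $n\to\infty$. By \eqref{e-xi},
$\oplus$ is continuous, and $X$ is a topological semimodule. It is locally
convex. Indeed, given $y\in X$ and $\varepsilon>0$, choose $m\ge1$ such that
$|\xi_n(y)|\le\varepsilon/2$ for $n>m$. The conditions
\[
|x_n-y_n|\le\frac{\varepsilon}{2m}\quad(n\le m),\qquad
|\xi_n(x)|\le\varepsilon\quad(n>m)
\]
define a neighbourhood of $y$ contained in the ball of radius $2\varepsilon$
around $y$. This neighbourhood is convex by \eqref{e-xi}.

Now let $y=(1,1,\dots)$ and
\[
C=\{x\in X\mid x_0=1,\ \sup\nolimits_n\xi_n(x)\ge1\}.
\]
The set $C$ is closed and does not contain $y$. It is convex: for
$x,x'\in C$ and $\beta\le1$, the sequence $x\oplus\beta x'$ dominates $x$ and
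has the same coordinate of index $0$. Let $c^k\in C$ be obtained by adding
$1/k$ to the coordinate of index $k\ge1$ of $y$. Then
$y\le c^k\le(1+1/k)y$, so $p(c^k)\to p(y)$ for \emph{every} linear form $p$,
continuous or not. Every half-space containing $C$ therefore contains $y$.
\end{example}

In this example, a neighbourhood of $y$ need not contain the order interval
between two of its points. Requiring neighbourhoods to do so does not restore
the representation property.

\begin{example}
Let $T$ be a countably infinite connected Hausdorff space~\cite{Bing}. Every
continuous real function on $T$ is constant. Fix $t_0\in T$, and let $X$
consist of the finitely supported maps $x:T\to\RR_+$ with $x(t_0)=0$. For
$A\subset T\setminus\{t_0\}$, consider the linear form
$m_A(x)=\bigoplus_{t\in A}x(t)$. We give $X$ the topology generated by the sets
$\{m_O>r\}$ and $\{m_F<r\}$, where $r>0$, and $O,F\subset T\setminus\{t_0\}$
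are respectively open and closed in $T$. These sets are convex, and they
contain the order interval between any two of their points. The operations are
continuous, since the $m_A$ are linear. The space $X$ is Hausdorff: if
$x(t)>r>y(t)$, choose an open set $O\ni t$ whose closure $F$ avoids $t_0$ and
the other points of the support of $y$. Then $\{m_O>r\}$ and $\{m_F<r\}$
separate $x$ from $y$.

Let $e_t$ be the indicator function of $\{t\}$ for $t\ne t_0$, and let
$e_{t_0}=0$. The map $t\mapsto e_t$ is continuous. For $p\in X'$, the function
$t\mapsto p(e_t)$ is thus constant, and equal to $0$. Hence $X'=\{0\}$, and no
singleton of $X$ is an intersection of $X'$-half-spaces.
\end{example}

\subsection{Convex functions on $\sK^I$}
We finally return to the setting of~\cite{CGQS}, with an arbitrary set of
variables. The set $C$ used below is adapted from the classical proof that an
uncountable product of lines is not a $k$-space \cite[Ch.~7, Problem~J]{Kel}.

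\begin{theorem}\label{th-order}
Let $\sK$ be totally ordered, and consider the following assertion: every
lower semi-continuous convex function $\sK^I\to\kbar$ is a supremum of
differences of continuous affine functions. For the product topology, it is
true for every set $I$. For the order topology, it is true if, and only if,
$I$ is countable.
\end{theorem}
\begin{proof}
Let $L$ be the set of forms $\langle w,\cdot\rangle$ with $w$ finitely
supported. The product topology is $\sigma(\sK^I,L)$, so the first assertion
follows from Theorem~\ref{th-weak}. Order convergence implies coordinatewise
convergence, so the order topology is finer than the product topology. If $I$
is countable, the two topologies coincide, because the product topology is
then metrizable, and a coordinatewise convergent sequence is bounded and
order convergent.

Let $I$ be uncountable. Put
\[
C_k=\{x\in\sK^I\mid x_i<2^k\text{ for at most $k$ indices }i\},\qquad
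C=\bigcup_{k\ge1}C_k .
\]
Each $C_k$ is an upper set, closed for the product topology. Hence $C$ is
convex. To see that $C$ is order closed, consider a net of $C$ bounded from
above by $z$. Since $I$ is uncountable, there is $m\ge1$ such that
$z_i\le2^m$ for infinitely many $i$. The net then lies in
$C_1\cup\dots\cup C_m$, and so does its order limit, if it has one. Clearly
$0\notin C$. However, $C$ is dense for the product topology: any vector indexed
by a finite set $J\subset I$ extends to an element of $C_k$, for $k>|J|$, by
giving the value $2^k$ to the other coordinates.

Let $p$ be a linear form continuous for the order topology. Every
$x\in\sK^I$ is the order limit of its restrictions to the finite subsets of
$I$. Hence $p=\langle w,\cdot\rangle$, where $w_i$ is the value of $p$ at the
$i$-th unit vector. Since $p$ never takes the value $\top$, the support of $w$
is finite. So $p$ is continuous for the product topology.

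The function $f$ equal to $0$ on $C$ and to $\top$ elsewhere is convex, and
lower semi-continuous for the order topology. Suppose that
$u\ominus u'\le f$, where $u,u'$ are affine and continuous for the order
topology. Their linear parts are of the form $\langle w,\cdot\rangle$ with $w$
finitely supported, by the same argument applied to $u$ and $u'$. We have
$u\le u'$ on $C$, hence everywhere by density, and $u\ominus u'$ vanishes
identically. Since $f(0)=\top$, the function $f$ is not a supremum of such
differences.
\end{proof}

\begin{remark}
When $\sK$ is not totally ordered, Theorem~\ref{th-weak} applies to $\sK^I$,
for every $I$, with the weak topology of the finitely supported forms. We
leave open the question of determining the pairs $(\sK,I)$, with $I$ infinite,
for which this topology can be replaced by the stable one.
\end{remark}

\begin{thebibliography}{CGQS05}

\bibitem[BH08]{BH}
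W.~Briec and C.~Horvath.
Halfspaces and Hahn--Banach like properties in $\mathbb B$-convexity and
max-plus convexity.
\emph{Pacific J. Optim.}, 4:293--317, 2008.

\bibitem[Bin53]{Bing}
R.~H. Bing.
A connected countable Hausdorff space.
\emph{Proc. Amer. Math. Soc.}, 4:474, 1953.

\bibitem[Bir67]{Bir}
G.~Birkhoff.
\emph{Lattice Theory}. Third edition, Amer. Math. Soc., 1967.

\bibitem[CGQ04]{CGQ}
G.~Cohen, S.~Gaubert, and J.-P. Quadrat.
Duality and separation theorems in idempotent semimodules.
\emph{Linear Algebra Appl.}, 379:395--422, 2004.

\bibitem[CGQS05]{CGQS}
G.~Cohen, S.~Gaubert, J.-P. Quadrat, and I.~Singer.
Max-plus convex sets and functions.
In \emph{Idempotent Mathematics and Mathematical Physics}, Contemp. Math. 377,
Amer. Math. Soc., 2005. We refer to the version arXiv:math/0308166, revised in
February 2004.

\bibitem[GK09]{GK}
S.~Gaubert and R.~D. Katz.
The tropical analogue of polar cones.
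\emph{Linear Algebra Appl.}, 431, 2009. arXiv:0805.3688.

\bibitem[Hor19]{Hor}
C.~Horvath.
Max-plus convexity in Riesz spaces. arXiv:1905.00946, 2019.

\bibitem[Kel55]{Kel}
J.~L. Kelley.
\emph{General Topology}. Van Nostrand, 1955.

\bibitem[KM97]{KM}
V.~N. Kolokoltsov and V.~P. Maslov.
\emph{Idempotent Analysis and Its Applications}. Kluwer, 1997.

\bibitem[KR92]{KR}
K.~Keimel and W.~Roth.
\emph{Ordered Cones and Approximation}.
Lecture Notes in Math. 1517, Springer, 1992.

\bibitem[Law69]{Law}
J.~D. Lawson.
Topological semilattices with small semilattices.
\emph{J. London Math. Soc. (2)}, 1:719--724, 1969.

\bibitem[LMS01]{LMS}
G.~L. Litvinov, V.~P. Maslov, and G.~B. Shpiz.
Idempotent functional analysis: an algebraic approach.
\emph{Math. Notes}, 69:696--729, 2001.

\bibitem[Pon10]{Pon1}
P.~Poncet.
What is the role of continuity in continuous linear forms representation?
arXiv:1001.0158.

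\bibitem[Pon14]{Pon2}
P.~Poncet.
Convexities on ordered structures have their Krein--Milman theorem.
\emph{J. Convex Anal.}, 21, 2014. arXiv:1301.0760.

\bibitem[SS92]{SS}
S.~N. Samborski\u\i\ and G.~B. Shpiz.
Convex sets in the semimodule of bounded functions.
In \emph{Idempotent Analysis}, pages 135--137. Amer. Math. Soc., 1992.

\bibitem[vdV93]{vdV}
M.~van de Vel.
\emph{Theory of Convex Structures}. North-Holland, 1993.

\bibitem[Zim77]{Zim}
K.~Zimmermann.
A general separation theorem in extremal algebras.
\emph{Ekonom.-Mat. Obzor}, 13:179--201, 1977.

\end{thebibliography}
\end{document}
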